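\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\cA}{\mathcal{A}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Circular Trace Reconstruction from $\exp(n^{o(1)})$ Traces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Every circular string of $n$ bits can be recovered, up to rotation, from $\exp(n^{o(1)})$ traces. This holds for all lengths $n$ and all retention probabilities $p\ge n^{-o(1)}$.
\end{abstract}

\section{Introduction}

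Write $n$ bits around a circle, keep each one independently with probability $p$, and read off the survivors clockwise, starting from a random survivor. The result is a \emph{circular trace}. The circular trace reconstruction problem asks how many independent traces determine the original string up to rotation.

Narayanan and Ren~\cite{NR} introduced this problem and showed that it is at least as hard as ordinary trace reconstruction. For constant $p$ they proved that $\exp(\tilde O(n^{1/3}))$ traces suffice when $n$ is a prime or a product of two primes. Burudgunte, Valiant and Wang~\cite{BVW} have since brought the ordinary problem down to quasipolynomially many traces, but the circular bound has remained exponential in a power of $n$. We show that no power of $n$ is needed.

\begin{theorem*}
For any retention probability $p\ge n^{-o(1)}$, every circular string of $n$ bits can be reconstructed up to rotation, with probability at least $2/3$, from $\exp(n^{o(1)})$ traces.
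\end{theorem*}

We build on the central idea of~\cite{BVW}. A trace measures a distance $R$ only to within about $\sqrt R$, so it blurs any statistic taken far from a known position. Products of shifted statistics are again statistics, and suitable products survive the blurring. If enough Fourier coefficients are nonnegligible, these products determine the unblurred statistic up to a shift. This lets one pass from each scale to the next.

In~\cite{BVW} the Fourier coefficients are controlled by working at the first position where two strings differ. A circle has no first position, and two circular strings may differ in every long window under every alignment. We replace the first discrepancy by an arithmetic argument. We prove that at every scale, and near every point of every string, some statistic detects any prescribed frequency, unless the string is exactly periodic there. A missing frequency would give an approximate symmetry of the string. Because distances between bits are integers, we can show that such a symmetry is exact.

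\medskip\noindent{\bf What remains open:}

We do not compute the rate of the $o(1)$, and we do not obtain a quasipolynomial bound. Our theorem concerns the number of traces and says nothing about running time. Polynomially many traces do not suffice: the lower bound $n^{\Omega(\log\log n)}$ of~\cite{OAlower} transfers to circular strings by the reduction in~\cite{NR}.

\subsection{Outline}
Section~\ref{sec:notation} defines our statistics, and Section~\ref{sec:strategy} explains the argument informally. Section~\ref{sec:estimate} connects statistics to traces and is the only place where the channel is analyzed. Section~\ref{sec:slow} moves a slowly varying family of strings from one scale to the next finer one. Section~\ref{sec:rigid} shows that a long family of this kind is constant. Section~\ref{sec:induction} contains the induction step, Section~\ref{sec:main} proves the theorem, and Section~\ref{sec:tools} collects auxiliary lemmas.

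\subsection{Related Work}
For ordinary trace reconstruction~\cite{BKKM} with constant $p$, the upper bound went from $\exp(O(n^{1/3}))$~\cite{DOS,NP} to $\exp(\tilde O(n^{1/5}))$~\cite{Chase} and then to quasipolynomial~\cite{BVW}. Later work gives an explicit exponent~\cite{OAanchor} and quasipolynomial running time~\cite{OAtime}.

For circular strings, \cite{NR} also proves a polynomial bound for random strings. Burudgunte, Valiant and Wang~\cite{BVWcirc} show that for strings with a constant number of ones, the sample complexity lies between $\tilde\Omega(n^5)$ and $\tilde O(n^6)$. Both papers use integrality through cyclotomic fields, which play no part here. A circular string can be viewed as a mixture of its $n$ rotations. General results on mixtures do not help, since a mixture of $m\le n^{0.499}$ strings can require $n^{\Omega(m)}$ traces~\cite{BCFSS}.

From~\cite{BVW} we take the induction over scales, the simulation of many independent traces from one, and the use of third order products to recover a signal up to shift. We reprove what we need. Recovering phases recursively from such products is known as frequency marching~\cite{BBMZS}. The principle that a sufficiently smooth integer-valued function is a polynomial goes back to P\'olya~\cite{Polya}; see also~\cite{BP}. Moitra and Saks~\cite{MS} used the three circles theorem to invert a noisy channel. Lemma~\ref{lem:bohr} is a standard argument with dissociated sets, as in~\cite{TV}.

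\section{Notation and Basic Statistics}\label{sec:notation}

We identify $x\in\{0,1\}^{\Z_n}$ with its periodic extension to $\Z$. Let $\TV(x,y)$ be the total variation distance between a circular trace of $x$ and one of $y$. A \emph{pointed string} is a pair $(X,t)$ with $X\in\{0,1\}^\Z$ and $t$ real. The word $X[t\pm M]$ is the restriction of $X$ to the integers within distance $M$ of $t$. We write $\|\theta\|$ for the distance from $\theta$ to $2\pi\Z$, and we omit roundings of large parameters.

Fix an integer $h\ge1$ and a constant $0<\delta<1/(10h)$, and let $n\to\infty$. For each \emph{level} $\ell\le h+1$ put
\[
Q=n^{1/h},\qquad w_\ell=Q^\ell,\qquad N_\ell=Q^2w_\ell,\qquad M_\ell=N_\ell/100,\qquad R_\ell=Q^4w_\ell^2 .
\]
A quantity is \emph{small} if its absolute value is at most $n^{o(1)}$, \emph{moderate} if at most $\exp(n^{o(1)})$, and \emph{negligible} if at most $\exp(-n^{\delta-o(1)})$. It is \emph{substantial} if its reciprocal is moderate. We write $a\lesssim b$ if $a/b$ is small, and $a\approx b$ if $a-b$ is negligible.

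Everything except $h$ and $\delta$ may depend on $n$. Hence, if many objects satisfy the hypothesis of a lemma with a common $o(1)$, they satisfy its conclusion with a common $o(1)$: apply the lemma to the worst object for each $n$. We use this silently when we sum or integrate.

\subsection{Statistics}
Fix an even real function $\kappa$ whose Fourier transform $\hat\kappa$ equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$, with
\[
\sum_{m\in\Z}\hat\kappa(\xi-m)=3,\qquad |\kappa(z)|\le C\exp\big(2|\Im z|-|z|^{1/2}\big)\quad(z\in\mathbb C).
\]
To obtain $\hat\kappa$, convolve the indicator of $[-\frac32,\frac32]$ with an even bump on $[-\frac12,\frac12]$ of integral $1$ and Gevrey order less than $2$. Let $\kappa_\sigma(t)=\kappa(t/\sigma)/\sigma$. The \emph{spectrum} of a bounded function is the support of its Fourier transform. If $f$ has spectrum within $1/\sigma$ of $\xi$, then
\begin{equation}\label{eq:reproduce}
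f(t+a)=e^{i\xi a}\int\kappa_\sigma(a-v)\,e^{-i\xi v}f(t+v)\,dv .
\end{equation}

\begin{definition}
The \emph{atoms} of level $0$ are $e^{2\pi it}$, $e^{-2\pi it}$ and $\sum_{u\in\Z}X(u)\phi(t-u)$, where $\phi(t)=\frac{\sin\pi t}{\pi t}\cdot\frac{\kappa(t)}{\kappa(0)}$. The last of these equals $X(t)$ at integers $t$.

A \emph{statistic} of level $\ell$ and complexity $\Lambda$ is a function $F(X,t)$ obtained as follows. Form products of at most $\Lambda$ factors $A(X,t+s)$, where $A$ is an atom of level $\ell$ and complexity $\Lambda$, and $|s|\le\Lambda R_\ell$. Then integrate such products against a complex measure of total variation at most $e^\Lambda$.

An atom of level $\ell+1$ and complexity $\Lambda$ is a convolution $\kappa_\sigma*F$ in the variable $t$, where $F$ is such a statistic and $w_{\ell+1}/\Lambda\le\sigma\le w_{\ell+1}$.
\end{definition}

Complexities are small unless stated otherwise. Statistics are then moderate, and they commute with integer translations. They are closed under conjugation, shifts $\lesssim R_\ell$, products of a small number of factors, and integrals of moderate total weight. A statistic of level $\ell$ and complexity $\Lambda$ has spectrum in $|\xi|\le6\Lambda^2/w_\ell$. Up to an error $e^{-Q}$, it depends only on $X[t\pm3\Lambda R_\ell]$.

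We often integrate the shifts of a level $\ell$ statistic against $\kappa_\sigma(a-v)e^{-i\xi v}$, with $\sigma\le w_{\ell+1}$ and $a\lesssim w_{\ell+1}$. Restricting to $|v|\le R_\ell$ changes the result by less than $e^{-Q}$. We ignore these errors and regard the result as a level $\ell$ statistic.

A level $\ell$ statistic of complexity $\Lambda$ is a \emph{band statistic at $\xi$} if, for every $X$, its spectrum lies within $\Lambda/w_{\ell+1}$ of $\xi$. Frequencies add when band statistics are multiplied. By~\eqref{eq:reproduce}, \emph{a band statistic at $0$ is a statistic of level $\ell+1$}. Filtering with $\frac13\hat\kappa(w_{\ell+1}\xi-m)$ splits any level $\ell$ statistic as
\begin{equation}\label{eq:bands}
F=\sum_{|m|\le 8\Lambda^2Q}F_m,\qquad\text{where $F_m$ has spectrum within $2/w_{\ell+1}$ of $m/w_{\ell+1}$.}
\end{equation}

\begin{definition}
A pointed string $(X,t)$ is \emph{$\Lambda$-periodic at level $\ell$} if $X[t\pm\Lambda R_\ell]$ has a period at most $w_{\ell+1}/\Lambda$. Otherwise it is \emph{$\Lambda$-aperiodic}.
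\end{definition}

If $(X,t)$ is $\Lambda$-aperiodic and $|t'-t|\le R_\ell$, then $(X,t')$ is $\Lambda'$-aperiodic for all $\Lambda'\ge2\Lambda$. Replacing $X$ by the periodic extension of its window gives the following fact.

\begin{fact}\label{fact:periodic}
Let $(X,t)$ be $10\Lambda$-periodic at level $\ell$, with least period $G$, and let $F$ have level $\ell$ and complexity $\Lambda$. For $|a|\le R_\ell$, and up to negligible error, $F(X,t+a)$ is a trigonometric polynomial in $a$ whose frequencies are the multiples of $2\pi/G$ in the spectral range of $F$. Atoms of level $\ell+1$ and complexity $\Lambda$ are constant there, up to negligible error.
\end{fact}

Our induction proves that this is the only way for a frequency to be missing.

\begin{definition}
$\V(\ell)$ is the following assertion. For every small $\Lambda$ there is a small $\Lambda'$ with this property. Let $|\xi|\le\Lambda/w_\ell$. Suppose that at level $\ell$ either $(X,t)$ is $\Lambda$-aperiodic, or it is $\Lambda$-periodic with least period $G$ and $\xi\in\frac{2\pi}G\Z$. Then some band statistic $g$ at $\xi$, of level $\ell$ and complexity $\Lambda'$, has $|g(X,t)|\ge e^{-\Lambda'}$.
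\end{definition}

Note that $\V(\ell)$ does not involve $\delta$.

\subsection{Slow Sequences}
An \emph{interval} or \emph{subinterval} always means a set $I$ of $n^{\delta\pm o(1)}$ consecutive integers. Let $D(I)$ be the complex disk with the same center and radius $2|I|$.

\begin{definition}
A sequence $(f_j)_{j\in I}$ is \emph{slow} if $f_j\approx f^*(j)$ for some $f^*$ that is analytic and moderate on $D(I)$. It is \emph{$w$-gentle} if moreover $f^*\lesssim w$ on $D(I)$, and \emph{gentle} if it is $1$-gentle.

A family of pointed strings $(X_j,t_j)_{j\in I}$ is \emph{$\ell$-slow} at complexity $\Lambda$ if $F(X_j,t_j)$ is slow for every $F$ of level $\ell$ and complexity $\Lambda$. It is \emph{integral} if $t_j\in\Z$ throughout some subinterval.
\end{definition}

Slow sequences are closed under conjugation, products of a small number of factors, and integrals of moderate total weight. By Cauchy's estimate, a $w$-gentle sequence has increments $\lesssim wn^{-\delta}$. Lemma~\ref{lem:analytic} gives three further properties that we use constantly.

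\begin{lemma}\label{lem:shift}
If $(X_j,t_j)$ is $\ell$-slow and $a_j$ is real and $w_\ell$-gentle, then $(X_j,t_j+a_j)$ is $\ell$-slow.
\end{lemma}
\begin{proof}
Use~\eqref{eq:reproduce} with $\xi=0$ and $\sigma=w_\ell/(6\Lambda^2)$. For each $|v|\le R_\ell$, both $\kappa_\sigma(a_j-v)$ and $F(X_j,t_j+v)$ are slow.
\end{proof}

This lemma, and every later statement about slow families, is to be read as follows. \emph{For each small complexity or threshold $\Lambda$ in the conclusion, there is a small $\Lambda'$, depending only on $\Lambda$, such that it suffices to assume the hypothesis at complexity $\Lambda'$.}

\section{Proof Strategy and Discussion}\label{sec:strategy}

This section is informal, and the proofs do not depend on it. A level $\ell$ statistic sees the string at resolution $w_\ell$, out to a distance $R_\ell$ slightly larger than $w_\ell^2$. The excess factor $Q^4$ makes its average over the circle cost $\exp(Q^{O(1)})$ traces to estimate. There are only $h+2$ levels, so we can afford a loss of $n^{o(1)}$ at each one. At the top level the resolution exceeds $n$, and every statistic equals its average.

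\medskip\noindent{\bf Why arithmetic enters:}

Imagine isolated ones at the real positions $kG+A\sin(k\theta+\alpha)$. For typical $\theta$, low order statistics of this pattern have a sparse spectrum, and their averages barely depend on $\alpha$. This is not a binary string, because the gaps are not integers. Our task is to rule out such behavior at every scale, including scales where the ``ones'' are complicated features that no simple test recognizes.

\medskip\noindent{\bf From a missing frequency to a slow family:}

The frequencies that statistics detect are closed under short sums. If one is missing, duality gives a shift $s$ under which every statistic is nearly invariant. The views of $X$ from $t,t+s,t+2s,\dots$ then form a long slow family. We show that its members agree bit for bit, so that $X$ is periodic. This proves $\V(\ell)$ from $\V(0),\dots,\V(\ell-1)$.

\medskip\noindent{\bf Why a long slow family is constant:}

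Using the lower levels, we realign the members of the family more and more finely, until we can follow individual bits. The distance between two such bits is a slow integer sequence, hence a polynomial in $j$. We can follow them for more than $w_\ell$ steps, because $R_\ell$ exceeds $w_\ell^2$, while their distance changes by less than $w_\ell$ per step. So the polynomial is linear. If its slope were not zero, two aperiodic words would slide through each other, which is impossible.

The main difficulty is that realignment divides by Fourier coefficients, which may vanish for some $j$. At first, therefore, we can realign only on a short subinterval (Lemma~\ref{lem:local}). There the motion is polynomial, and polynomials can be extrapolated (Lemma~\ref{lem:extend}). We then check that the extrapolated statistics are those of the actual strings (Lemma~\ref{lem:global}).

\section{Estimating Statistics from Circular Traces}\label{sec:estimate}

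\begin{lemma}\label{lem:estimate}
Let $p\ge n^{-o(1)}$ and $\TV(x,y)\le\exp(-Q^6)$. Then every statistic $F$ of small complexity satisfies $\frac1n\int_0^nF(x,t)\,dt\approx\frac1n\int_0^nF(y,t)\,dt$.
\end{lemma}
\begin{proof}
Consider a tree with a small number $T$ of vertices, some of them flagged, and with oriented edges. Let $d(u,u')\in\{0,\dots,n-1\}$ be the clockwise distance from $u$ to $u'$. With $0^0=1$, define
\[
Z_x(z)=\sum_{u\in\Z_n^T}\ \prod_{a\text{ flagged}}x(u_a)\prod_{e=(a,b)}z_e^{\,d(u_a,u_b)} .
\]
Call $z_e$ \emph{admissible} if $z_e=0$, or if $z_e=\exp(-1/R_\ell+i\xi)$ with $\xi\lesssim1/w_\ell$ for some level $\ell$.

\medskip\noindent{\bf Reduction to tree sums:}
Expand $F$ by its definition. Each convolution introduces a vertex at a real position, and each sum $\sum_uX(u)\phi(t-u)$ introduces a flagged vertex at an integer position. Condition on the fractional parts of all positions, which fixes the factors $e^{\pm2\pi it}$. The average of $F$ becomes a mixture, of moderate total weight, of sums over integer positions on a tree. An edge of level $\ell$ whose endpoints differ by $g$ has weight $K(g-s)$, where $K$ is $\kappa_\sigma$ or $\phi$, and $|s|\le(\Lambda+1)R_\ell$.

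Put $R=R_\ell$, and let $P$ be the Taylor polynomial of $\exp$ of degree $n^\delta$. The factor $1-e^{-v/R}P(v/R)$ is negligible for $|v|\le(\Lambda+1)R$. For larger $v$ it lies in $[0,1]$, and there the tail of $K$ is negligible. So on $g\ge0$ we may replace $K(v)$, where $v=g-s$, by $e^{-v/R}P(v/R)K(v)$, with negligible total error. The function $P(v/R)K(v)$ has spectrum inside that of $K$, and its $L^1$ norm is
\[
O\Big(\sum_{m\le n^\delta}(w_\ell/R)^m\,(2m+1)!/m!\Big)=O(1).
\]
By Fourier inversion, the edge weight on $g\ge0$ is thus a mixture, of moderate total weight, of functions $z^g$ with $z$ admissible. Treat $g\le0$ in the same way with the edge reversed, and use $z=0$ to subtract the duplicated term $g=0$. Summing $z^g$ over $g\ge0$ in the residue class of $d$ modulo $n$ gives $z^d/(1-z^n)$, and $1/(1-z^n)$ is moderate. It therefore suffices to show that $Z_x(z)\approx Z_y(z)$ for admissible $z$.

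\medskip\noindent{\bf Simulation:}
Let $\rho=p/(2T)$. Choose independent subsets $A_a,B_e\subseteq\Z_n$, one for each vertex and edge, each containing every position independently with probability $\rho$. Their union has density at most $p$. So, as in~\cite{BVW}, randomly labeling the bits of one trace simulates the cyclic sequence of bits in the union, together with the sets containing each bit. For $|\eta_e|\le1$, the sum
\[
\sum_{u:\ u_a\in A_a\ \forall a}\ \prod_{a\text{ flagged}}x(u_a)\prod_{e=(a,b)}\eta_e^{\,|B_e\cap(u_a,u_b]|}
\]
is a function of the labeled trace. It is bounded by $n^T$ and has expectation $\rho^TZ_x(z)$, where $z_e=1-\rho+\rho\eta_e$. Hence $|Z_x(z)-Z_y(z)|\le2(n/\rho)^T\TV(x,y)\le\exp(-Q^6/2)$ whenever every $z_e$ lies in the disk $E=\{|z-1+\rho|\le\rho\}$.

\medskip\noindent{\bf Continuation:}
Let $\Gamma=Q^5$ and $\zeta_*=\frac{\Gamma-1}{\Gamma+1}$. For each admissible $z_e$ we construct an analytic map $z_e(\zeta)$ of the unit disk into itself, with $z_e(\zeta_*)=z_e$ and $z_e(\zeta)\in E$ for $|\zeta|\le\frac1{10}$.

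If $z_e\ne0$ has level $\ell\ge1$, take $z_e(\zeta)=e^{-\tau}$ with $\tau=\frac{\Gamma}{R_\ell}\cdot\frac{1-\zeta}{1+\zeta}-i\xi$. For $|\zeta|\le\frac1{10}$ we have $\Re\tau\ge0.8\,Q/w_\ell^2$ and $|\tau|^2\lesssim1/w_\ell^2$. So $|1-e^{-\tau}|^2\le2\rho\Re(1-e^{-\tau})$, which says that $e^{-\tau}\in E$.

Otherwise let $a=1-\rho$ and $\mu(v)=\frac{v+a}{1+av}$, and write $z_e=\mu(v_e)$. Then $1-|v_e|^2\ge\rho/(4R_0)\ge1-\zeta_*^2$, so $|v_e|\le\zeta_*$. Since $\mu$ maps $|v|\le\frac1{10}$ into $E$, we can take $z_e(\zeta)=\mu(v_e\zeta/\zeta_*)$.

Now $Z_x(z(\zeta))-Z_y(z(\zeta))$ is bounded by $2n^T$ on the unit disk, and by $\exp(-Q^6/2)$ on $|\zeta|\le\frac1{10}$. The three circles theorem bounds it at $\zeta_*$ by $2n^T\exp(-Q/4)$, which is negligible.
\end{proof}

\section{Slow Families of Strings}\label{sec:slow}

In this section we fix $\ell\le h$, assume $\V(0),\dots,\V(\ell)$, and write $w=w_\ell$, $W=w_{\ell+1}$ and $R=R_\ell$. Statistics and periodicity refer to level $\ell$ unless we say otherwise.

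\subsection{Frames}
We first choose a few statistics whose phases control all the others. Given a small $\Lambda$, let $B=20\Lambda^2$. Let $\Lambda_1\ge B+\log n$ be a complexity that $\V(\ell)$ provides for $B$, and let $\Lambda_2=\Lambda_1^{10}$.

A \emph{frame} at $(X,t)$ consists of a frequency $\omega$ and band statistics $g_0,\dots,g_r$ at $\omega,2\omega,\dots,2^r\omega$, all substantial at $(X,t)$. Here $r$ is the largest integer with $2^r\omega\le B/w$. If $\omega>B/w$ the frame is \emph{empty} and we set $r=-1$. By $\V(\ell)$, every pointed string has a frame of one of two kinds.
\begin{itemize}
\item If $(X,t)$ is $\Lambda_2$-aperiodic, it has an \emph{aperiodic frame}, with $\omega=1/W$ and $g_0=1$.
\item If $(X,t)$ is $\Lambda_2$-periodic with least period $G$, it has a \emph{periodic frame}, with $\omega=2\pi/G$ and each $g_\nu$ of complexity $\Lambda_1$.
\end{itemize}
A pointed string $(X',t')$ \emph{fits} the frame if every $g_\nu(X',t')$ is substantial. For a periodic frame we also require that $(X',t')$ be $\Lambda_2$-periodic with least period $G'\le G$.

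\begin{lemma}\label{lem:frame}
Given a frame, every $F$ of complexity $\Lambda$ can be written as $\sum_{|k|<2^{r+1}}H_k+\sum_mE_m$. Here $H_k$ is a band statistic at $k\omega$. The $E_m$ are terms of~\eqref{eq:bands}, and they are negligible within distance $R$ of any fitting $(X',t')$. Moreover:
\begin{enumerate}
\item[(a)] For a periodic frame, a fitting $(X',t')$ and $|a|\le R$, we have $H_k(X',t'+a)\approx e^{2\pi ika/G'}H_k(X',t')$. The same holds for $g_\nu$ with $k=2^\nu$, and $|2\pi2^\nu/G'-2^\nu\omega|\le\Lambda_1/W$.
\item[(b)] For an aperiodic frame, every fitting string is $\Lambda_3$-aperiodic, for a small $\Lambda_3$ depending only on $\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
For an aperiodic frame take $H_k=F_k$. Let $L$ be the complexity of the $g_\nu$, and choose $2^\nu\in[2L,4L]$. Then $g_\nu$ has spectrum in $[L/W,5L/W]$. By Fact~\ref{fact:periodic} it is negligible at every $10L$-periodic string, which proves (b).

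For a periodic frame, the harmonics $2\pi k/G'$ are spaced at least $\omega\ge2\pi\Lambda_2/W$ apart. So the band of $g_\nu$ contains exactly one of them, say the $k_\nu$th. Comparing frequencies gives $k_0=1$ and $k_{\nu+1}=2k_\nu$. This proves the claims about $g_\nu$. Every harmonic in the spectral range of $F$ has $|k|<2^{r+1}$, and each harmonic with $|k|<2^{r+1}$ lies within $2\Lambda_1/W$ of $k\omega$. Let $H_k$ be the sum of the $F_m$ with $|m/W-k\omega|\le3\Lambda_1/W$, and let the $E_m$ be the remaining terms. Then $H_k$ contains only the $k$th harmonic, and $E_m$ contains none.
\end{proof}

Given an $(\ell+1)$-slow family, we take its frame at a $\Lambda_2$-aperiodic member if there is one. Otherwise we take it at a member whose least period $G_j$ is largest. The statistics $|g_\nu|^2$ and $g_\nu^2\bar g_{\nu+1}$ are band statistics at $0$, so their values on the family are slow. They are substantial at the chosen member. By Lemma~\ref{lem:analytic}(b), every subinterval contains a \emph{good subinterval}, on which all of them are exponentials of gentle sequences. All members in a good subinterval fit the frame.

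\subsection{Zooming In on a Subinterval}

\begin{lemma}\label{lem:local}
Let $(X_j,t_j)$ be $(\ell+1)$-slow on $I$. Every subinterval contains a subinterval $I'$ on which there are integers $q_j$, with $q_j-t_j\lesssim W$, such that $(X_j,q_j)$ is $\ell$-slow. If some member in $I$ is $\Lambda$-aperiodic, then $q_j-t_j$ is $W$-gentle.
\end{lemma}
\begin{proof}
We first find real points $t'_j$ with these properties. Work on a good subinterval, and let $\theta_\nu=\arg g_\nu(X_j,t_j)$. There are real gentle sequences $\psi_\nu\equiv2\theta_\nu-\theta_{\nu+1}\pmod{2\pi}$. Define gentle sequences $\beta_r=0$ and $\beta_\nu=(\beta_{\nu+1}+\psi_\nu)/2$, and put $\alpha=\beta_0-\theta_0$. For an empty frame put $\alpha=0$. By induction on $\nu$ we have $2^\nu\alpha\equiv\beta_\nu-\theta_\nu$. So if $H$ is a band statistic at $k\omega$ and $k=\sum_{\nu\in S}2^\nu$, then
\begin{equation}\label{eq:gauge}
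e^{ik\alpha}H=\Big(H\prod_{\nu\in S}\bar g_\nu\Big)\prod_{\nu\in S}\frac{e^{i\beta_\nu}}{|g_\nu|}\qquad\text{at }(X_j,t_j).
\end{equation}
The bracket is a band statistic at $0$, so this sequence is slow. Negative $k$ follow by conjugation.

For a periodic frame, reduce $\alpha_j$ modulo $2\pi$ and put $t'_j=t_j+G_j\alpha_j/2\pi$. By Lemma~\ref{lem:frame}, $F(X_j,t'_j)\approx\sum_ke^{ik\alpha_j}H_k(X_j,t_j)$, which is slow. For an aperiodic frame we have $\theta_0=0$, so $\alpha$ is gentle. Put $t'_j=t_j+W\alpha_j$. By~\eqref{eq:reproduce},
\[
H_k(X_j,t'_j)=\int\kappa_{W/2}(W\alpha_j-v)\,e^{-ikv/W}\cdot e^{ik\alpha_j}H_k(X_j,t_j+v)\,dv .
\]
This is slow, by~\eqref{eq:gauge} applied to the shifts of $H_k$. If some member is $\Lambda$-aperiodic, then the frame is aperiodic, so $t'_j-t_j$ is $W$-gentle.

We now move to integers, by induction on $\ell$. If $\ell=0$, then $e^{2\pi it'_j}$ is slow. By Lemma~\ref{lem:analytic}(b), on a subinterval $t'_j$ is an integer plus a gentle sequence, and Lemma~\ref{lem:shift} finishes the proof.

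Let $\ell\ge1$. Choose a small $\Theta$ such that $\Theta/10$ exceeds both $\Lambda$ and the complexity that $\V(\ell)$ provides for $\Lambda$. Carry out the construction above at a complexity large enough for the present lemma at level $\ell-1$ with threshold $\Theta$, allowing shifts up to $\Theta R$. Suppose that some $(X_j,t'_j+s)$, with $s$ an integer and $|s|\le\Theta R$, is $\Theta$-aperiodic at level $\ell-1$. Apply the lemma at level $\ell-1$ to the family $(X_j,t'_j+s)$. On a subinterval it gives integers $q'_j$ with $q'_j-t'_j-s$ a $w$-gentle sequence. By Lemma~\ref{lem:shift} we can take $q_j=q'_j-s$.

Suppose there are no such $j$ and $s$. By Fact~\ref{fact:periodic}, all statistics of complexity $\Theta/10$ are then constant within distance $\Theta R/2$ of $t'_j$, up to negligible error. So $q_j=\lfloor t'_j\rfloor$ gives an $\ell$-slow family. This case cannot occur if some member in $I$ is $\Lambda$-aperiodic. Indeed, $\V(\ell)$ then gives a band statistic $g$ at $1/w$, of complexity $\Theta/10$, that is substantial at that member. Since $|g(X_j,t_j)|^2$ is slow, it is substantial somewhere in our subinterval, by Lemma~\ref{lem:analytic}(b). But if $g$ is locally constant, then~\eqref{eq:reproduce} with $\xi=1/w$ shows that it is negligible.
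\end{proof}

\subsection{Extrapolation}
The next lemma uses integrality in an essential way.

\begin{lemma}\label{lem:extend}
Let $m\le\ell+1$, and let $(X_j,t_j)$ be $m$-slow on $I$, with every $t_j$ an integer. Let $I^+\supseteq I$ be an interval. Then for each level $m$ statistic $F$, the sequence $F(X_j,t_j)$ extends to a sequence that is slow on $I^+$.
\end{lemma}
\begin{proof}
We use induction on $m$. For $m=0$, each sequence $X_j(t_j+s)$ with $s\in\Z$ and $|s|\le3\Lambda R_0$ is slow and takes values in $\{0,1\}$. By Lemma~\ref{lem:analytic}(c) it is constant. So $F(X_j,t_j)$ is constant up to negligible error.

For the step we may take $m=\ell+1$, and it suffices to treat one shifted atom. Absorb the integer part of the shift into $t_j$, so that the sequence is $A_j=(\kappa_\sigma*F)(X_j,t_j+s)$ with $0\le s<1$. Apply Lemma~\ref{lem:local}, with threshold at least $10\Lambda$, to get $I'$ and $q_j$. If some member is aperiodic at that threshold, then $t_j-q_j$ is integer-valued and $W$-gentle. By Lemma~\ref{lem:analytic}(c) it equals a polynomial $b(j)$ with $b\lesssim W$ on $D(I^+)$. Otherwise the atom is locally constant by Fact~\ref{fact:periodic}, and we put $b=0$. In both cases
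\[
A_j\approx\int_{|v|\le R}\kappa_\sigma\big(b(j)+s-v\big)\,F(X_j,q_j+v)\,dv\qquad(j\in I').
\]
By induction each $F(X_j,q_j+v)$ extends to a slow sequence on $I^+$, and so does the right side. The left side is slow on $I$. By Lemma~\ref{lem:analytic}(a), the two sides agree up to negligible error on all of $I$.
\end{proof}

\subsection{Main Lemmas}

\begin{lemma}\label{lem:global}
Let $(X_j,t_j)$ be $(\ell+1)$-slow and integral on $I$. Then there are points $q_j$, with $q_j-t_j\lesssim W$, such that $(X_j,q_j)$ is $\ell$-slow and integral on all of $I$. There is also a $W$-gentle sequence $b$ such that $q_j=t_j-b(j)$ at every $\Lambda$-aperiodic member.
\end{lemma}
\begin{proof}
Let $\Lambda^*$ be small, but much larger than the complexity of every statistic used below. These come from frames for complexity $2\Lambda$, so $\Lambda^*$ depends only on $\Lambda$. Inside a subinterval where the $t_j$ are integers, Lemma~\ref{lem:local} gives $I'$ and integers $q_j$. As in the previous proof, let $b$ be the polynomial equal to $t_j-q_j$ on $I'$ if some member is $\Lambda^*$-aperiodic, and let $b=0$ otherwise.

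By Lemma~\ref{lem:extend}, each sequence $F(X_j,q_j+v)$ with $|v|\le R$ extends to a slow sequence $F^*(j,v)$ on $I$. Fix $j\in I\setminus I'$ and put
\[
\chi(F)=F^*(j,b(j)).
\]
Identities between statistics hold on $I'$, and so hold for the extensions by Lemma~\ref{lem:analytic}(a). Thus, up to negligible error, $\chi$ is linear and multiplicative and commutes with conjugation.

Let $H$ be a band statistic at $0$, with spectrum within $1/\sigma$ of $0$. On $I'$ we have
\[
H(X_{j'},t_{j'})\approx\int_{|v|\le R}\kappa_\sigma(b(j')-v)\,H^*(j',v)\,dv .
\]
This is~\eqref{eq:reproduce}, together with Fact~\ref{fact:periodic} when no member is $\Lambda^*$-aperiodic. Both sides are slow on $I$, so the relation holds at $j'=j$. The right side there is $\approx\chi(H)$, by the identity~\eqref{eq:reproduce} for the fixed shift $b(j)$. So $\chi(H)\approx H(X_j,t_j)$.

Take a frame at $(X_j,t_j)$ for complexity $2\Lambda$, and put $\lambda_\nu=\chi(g_\nu)/g_\nu(X_j,t_j)$. Apply the last relation in turn to $|g_\nu|^2$, to $g_\nu^2\bar g_{\nu+1}$, to the bracket in~\eqref{eq:gauge}, and to $|E_m|^2$. We obtain
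\[
|\lambda_\nu|\approx1,\qquad\lambda_{\nu+1}\approx\lambda_\nu^2,\qquad\chi(H_k)\approx\lambda_0^kH_k(X_j,t_j),\qquad\chi(E_m)\approx0 .
\]
For an aperiodic frame $\lambda_0\approx1$, and we put $a=0$. We also put $a=0$ for an empty frame, where only $k=0$ occurs. Otherwise choose $a\in[0,G)$ with $e^{2\pi ia/G}\approx\lambda_0$. By Lemma~\ref{lem:frame}, $\chi(F)\approx F(X_j,t_j+a)$ for all $F$ of complexity $2\Lambda$. Put $q_j=t_j+a-b(j)$. Shifting $F$ by $-b(j)$ gives $F(X_j,q_j)\approx F^*(j,0)$ for all $F$ of complexity $\Lambda$, as required.
\end{proof}

The points $q_j$ are essentially unique.

\begin{lemma}\label{lem:unique}
Let $(X_j,t_j)$ be $(\ell+1)$-slow on $I$, and let $(X_j,q_j)$ and $(X_j,q'_j)$ be $\ell$-slow on $I$. Suppose that $q_j-t_j$ and $q'_j-t_j$ are $\lesssim W$, and that they agree with $W$-gentle sequences at all $\Lambda_3$-aperiodic members. Then on some subinterval there are an integer $c\lesssim W$ and a $w$-gentle sequence $\Delta$ such that $F(X_j,q'_j)\approx F(X_j,q_j+c+\Delta_j)$ for all $F$ of complexity $\Lambda$.
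\end{lemma}
\begin{proof}
Pass to a good subinterval, which we shrink as needed. If the frame is empty, take $c=\Delta=0$. Otherwise put $\alpha_j=(q_j-t_j)/W$ for an aperiodic frame and $\alpha_j=2\pi(q_j-t_j)/G_j$ for a periodic one. Define $\alpha'$ from $q'$ in the same way.

The sequence $e^{i2^\nu\alpha_j}g_\nu(X_j,t_j)$ is slow. In the periodic case it is $\approx g_\nu(X_j,q_j)$. In the aperiodic case $\alpha$ is gentle by Lemma~\ref{lem:frame}(b), and we apply~\eqref{eq:reproduce} at the point $q_j$ with $a=t_j-q_j$. The same holds for $\alpha'$. Multiplying one sequence by the conjugate of the other and dividing by $|g_\nu|^2$ shows that $e^{i2^\nu(\alpha'-\alpha)}$ is slow. By Lemma~\ref{lem:analytic}(b), $2^\nu(\alpha'-\alpha)\equiv\gamma_\nu\pmod{2\pi}$ with $\gamma_\nu$ real and gentle. The sequence $2\gamma_\nu-\gamma_{\nu+1}$ takes values in $2\pi\Z$ and has increments $o(1)$, so it is constant. Hence, for a constant $c_0\in[-\pi,\pi]$,
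\[
\alpha'-\alpha\equiv c_0+2^{-r}\gamma_r\pmod{2\pi}.
\]
In the aperiodic case both sides are gentle, so they differ by a small constant. Since $2^{-r}W\le w$, the difference $q'-q$ is a constant plus a $w$-gentle sequence.

In the periodic case we get $q'_j-q_j\equiv G_j(c_0+2^{-r}\gamma_r)/2\pi\pmod{G_j}$. Since $2^{-r}G\le w$, it remains to show that $G_j-G$ is $w$-gentle. Let $\lambda_j=2\pi2^r/G_j-2^r\omega$ and $v=W/\Lambda_1$. By Lemma~\ref{lem:frame}(a) we have $|\lambda_jv|\le1$ and
\[
e^{i\lambda_jv}\approx e^{-i2^r\omega v}\,g_r(X_j,q_j+v)\,\overline{g_r(X_j,q_j)}\,/\,|g_r(X_j,t_j)|^2 ,
\]
which is slow. So $\lambda_jv$ is congruent modulo $2\pi$ to a gentle sequence. Comparing increments shows that it is itself gentle. As $2^r\omega\ge1/w$, the sequence $G_j-G=-G\lambda_j/(2^r\omega+\lambda_j)$ is $w$-gentle. In both cases we absorb the fractional part of the constant into $\Delta$.
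\end{proof}

\section{Rigidity}\label{sec:rigid}

We must follow a family for many more than $n^\delta$ steps, so we link intervals together. Let $J=n^\delta$ and $I_k=[(k-1)J,(k+1)J]$.

\begin{definition}
An \emph{$\ell$-chain} consists of strings $X_j$ and, for each $|k|\le N_\ell$, points $(t^k_j)_{j\in I_k}$ such that $(X_j,t^k_j)$ is $\ell$-slow and integral on $I_k$. We require that $t^{k+1}-t^k$ be $w_\ell$-gentle on some subinterval of $I_k\cap I_{k+1}$, called the $k$th \emph{link}.
\end{definition}

\begin{corollary}\label{cor:chain}
Assume $\V(0),\dots,\V(\ell)$. From an $(\ell+1)$-chain $(t^k)$, restricted to $|k|\le N_\ell$, one obtains an $\ell$-chain $(q^k)$ on the same strings, with $q^0$ related to $t^0$ as in Lemma~\ref{lem:global}.
\end{corollary}
\begin{proof}
Obtain each $q^k$ from Lemma~\ref{lem:global}, with threshold at least $2\Lambda_3$. On the $k$th link, Lemma~\ref{lem:unique} applies to $t^k$, $q^k$ and $q^{k+1}$. It gives a shorter link, an integer $c_k$ and a sequence $\Delta^k$. Shrink the new links so that they are disjoint, and so that each family is integer-valued on some subinterval outside them.

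On the $k$th link, redefine $q^{k+1}=q^k+c_k+\Delta^k$ if $k\ge0$. For $k<0$ exchange the roles of the two families, so that $q^0$ is never changed. Statistics change negligibly, so the families stay slow. Finally remove the constants $c_k$ by translating each $q^k$ with $k\ne0$ by an integer. These translations are $\lesssim N_\ell w_{\ell+1}=R_\ell/Q$, so they preserve slowness.
\end{proof}

\begin{proposition}\label{prop:rigid}
Let $\ell\le h+1$, and assume $\V(m)$ for all $m<\ell$. Take an $\ell$-chain, an index $j_0\in I_0$, and an integer $u$ with $|u-t^0_{j_0}|\le R_\ell$. Then there are integers $(u_j)_{j\in I_0}$ with $u_{j_0}=u$ such that:
\begin{enumerate}
\item[(a)] the word $X_j[u_j\pm M_\ell]$ does not depend on $j$;
\item[(b)] the \emph{drift} $(u_j-t^0_j)-(u-t^0_{j_0})$ is $\lesssim w_\ell$;
\item[(c)] if the word in (a) has no period at most $w_\ell/\Lambda$, then the drift is $w_\ell$-gentle.
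\end{enumerate}
\end{proposition}
\begin{proof}
Let $\ell=0$. The sequence $e^{2\pi it^0_j}$ is slow and equals $1$ on a subinterval. By Lemma~\ref{lem:analytic}(a), every $t^0_j$ is negligibly far from an integer. The bits at each fixed offset up to $2R_0$ from these integers form a slow sequence, which is constant by Lemma~\ref{lem:analytic}(c). This gives the claim, with negligible drift.

Now assume the proposition at level $\ell$, and take an $(\ell+1)$-chain. Write $W=w_{\ell+1}$, $N=N_{\ell+1}$ and $M=M_\ell=QW/100$. Call an integer $v$ \emph{marked} in $X_j$ if $X_j[v\pm M/2]$ has no period at most $W/\Lambda$.

\medskip\noindent{\bf Tracks:}
Let $|k|\le N/2$ and $j_1\in I_k$, and let $v$ be an integer within $3R_{\ell+1}$ of $t^k_{j_1}$. Translate the chain by an integer $s$ with $|t^k_{j_1}+s-v|\le1$, and recenter it at $k$. Apply Corollary~\ref{cor:chain} and then the proposition at level $\ell$. We get a \emph{track} $(v_j)_{j\in I_k}$ with $v_{j_1}=v$. The word $X_j[v_j\pm M]$ is constant along it, and its drift relative to $t^k$ is $\lesssim W$.

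If $v$ is marked in $X_{j_1}$, then every $(X_j,t^k_j+s)$ is $\Lambda$-aperiodic at level $\ell$. By Lemma~\ref{lem:global} and (c), the drift is then $W$-gentle. In particular its increments are $\lesssim Wn^{-\delta}$.

A marked track on $I_0$ that starts within $2R_{\ell+1}$ of $t^0$ continues through all $|k|\le N/2$. To continue it, choose an index in the next link, and take a track in the next interval through the current point. The two tracks coincide on the link. Indeed, their increments there differ by $\lesssim Wn^{-\delta}$, while distinct occurrences of their common word are more than $W/\Lambda$ apart. The total drift is $\lesssim NW=R_{\ell+1}/Q^2$, so the track stays in range.

\medskip\noindent{\bf Nearby marked tracks are parallel:}
Take two such tracks that are within $N/10$ of each other at some index of $I_0$, and let $d_j$ be their difference. By Lemma~\ref{lem:analytic}(c), $d$ is a polynomial of bounded degree on each $I_k$. These polynomials agree on the links, so they are all the same. The polynomial $d_{j+1}-d_j$ takes integer values in $[-W,W]$ at $NJ\gg W$ consecutive integers. It is therefore a constant $e$, with $|e|\le W/\Lambda$.

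Suppose $e\ne0$. Within $N/10$ steps we reach an index with $|d_j|\le|e|$. At indices $j$ and $j+1$, the fixed word of the second track overlaps the fixed word of the first at offsets $d_j$ and $d_j+e$. So the central half of the first word has period $|e|$. This contradicts the marking, and hence $e=0$.

\medskip\noindent{\bf Conclusion:}
Suppose first that $X_{j_0}$ has a marked point $v$ within $N/50$ of $u$. Let $(v_j)$ be its track, and put $u_j=u+v_j-v$. The drift is $W$-gentle. We claim that $X_j(v_j+a)=X_{j_0}(v+a)$ for all $|a|\le N/20$, which gives (a). If not, take a counterexample with $|a|$ least, say with $a>0$. Then $a>M$. The two words at offsets $[a-M,a]$ differ only in their last bit. By Fact~\ref{fact:fw}, the point at offset $a-M/2$ is marked in one of the two strings. Its track is parallel to $(v_j)$, and the constant word of that track includes offset $a$. This is a contradiction.

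Suppose instead that there is no such marked point. By Fact~\ref{fact:fw}, $X_{j_0}[u\pm N/100]$ has a period at most $W/\Lambda$, so (c) is vacuous. Let $(u_j)$ be a track through $u$. No $X_j$ has a marked point within $N/100$ of $u_j$, since its track would lead to a marked point of $X_{j_0}$ within $N/50$ of $u$. So every word $X_j[u_j\pm N/100]$ has a period at most $W/\Lambda$. These words share their central part of radius $M$, so they are equal, again by Fact~\ref{fact:fw}.
\end{proof}

\section{Induction}\label{sec:induction}

The following step includes the base case $\ell=0$, where its hypothesis is empty.

\begin{proposition}\label{prop:induction}
Let $\ell\le h$. If $\V(m)$ holds for all $m<\ell$, then $\V(\ell)$ holds.
\end{proposition}
\begin{proof}
Write $w,W,R$ as before, and let $\Lambda,X,t,\xi$ be as in $\V(\ell)$. We show that $\Lambda'=n^{5\delta}$ suffices for large $n$. Since $\delta$ can be any sufficiently small constant, the least valid $\Lambda'$ is then $n^{o(1)}$.

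Let $\Lambda^*$ be the complexity that Proposition~\ref{prop:rigid} requires at level $\ell$ for threshold $\Lambda$. Let $\cA$ consist of $1$ and all integers $m$ such that
\[
|F_m(X,t')|\ge\exp(-n^\delta)\quad\text{for some $F$ of complexity $\Lambda^*$ and some $|t'-t|\le3\Lambda R$,}
\]
with $F_m$ as in~\eqref{eq:bands}. All elements of $\cA$ are $\lesssim Q$. Each $m\in\cA$ has a band statistic at $m/W$, of small complexity, with absolute value at least $\exp(-n^\delta)$ at $(X,t)$. This is a shift of $F_m$, or the constant function if $m=1$. Let $m_0$ be the integer nearest to $W\xi$. If $m_0$ is a sum of at most $n^{4\delta}$ elements of $\pm\cA$, then the corresponding product of these statistics and their conjugates is the required $g$. We assume it is not, and derive a contradiction.

\medskip\noindent{\bf An approximate symmetry:}
Lemma~\ref{lem:bohr}, with $K=n^{3\delta}$, gives $\theta\in[-\pi,\pi]$ with $\|m_0\theta\|\ge\pi/3$ and $\|m\theta\|\lesssim n^{-3\delta/2}$ for all $m\in\cA$. In particular $\theta\lesssim n^{-3\delta/2}$. Let $s$ be the integer nearest to $W\theta$.

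If $\ell\ge1$, replacing $\theta$ by $s/W$ changes these phases by $\lesssim1/Q$. If $\ell=0$, the atom $e^{2\pi it}$ puts some $m$ with $|m-2\pi W|\le2$ in $\cA$. Then $s-W\theta\lesssim n^{-3\delta/2}$, and the phases change by $\lesssim n^{-3\delta/2}$. In both cases
\begin{equation}\label{eq:return}
|s|\le W/J,\qquad\|ms/W\|\le1/J\quad(m\in\cA),\qquad\|\xi s\|\ge1 .
\end{equation}

Fix an integer $u$ with $|u-t|\le\Lambda R$. We claim that $X_j=X$ and $t^k_j=u+js$ form an $\ell$-chain. All these points lie within $3\Lambda R$ of $t$, so the terms $F_m$ with $m\notin\cA$ are negligible there. For $m\in\cA$ write $F_m(X,u+v)=e^{imv/W}f(v)$. The function $f$ is moderate on the real line and has spectrum in $[-2/W,2/W]$. So it is entire, and $|f(v)|\le e^{2|\Im v|/W}\sup_{\mathbb R}|f|$. Choose $\varphi\equiv ms/W\pmod{2\pi}$ with $|\varphi|\le1/J$. Then $e^{i\varphi z}f(sz)$ equals $F_m(X,u+js)$ at $z=j$, and it is moderate on every $D(I_k)$. This proves the claim.

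\medskip\noindent{\bf The symmetry is exact:}
Apply Proposition~\ref{prop:rigid} with $j_0=0$, and put $s'=u_1-u_0$. One of two things happens. Either $X[u\pm M_\ell]$ has a period at most $w/\Lambda$, or $s'-s\lesssim wn^{-\delta}$. In the second case~\eqref{eq:return} gives $\|\xi s'\|\ge\frac12$, so that $0<|s'|\le W/\Lambda$. The word $X[u\pm M_\ell]$ reappears at $u+s'$, so $|s'|$ is one of its periods.

Thus every word $X[u\pm M_\ell]$ with $|u-t|\le\Lambda R$ has a period at most $W/\Lambda$. By Fact~\ref{fact:fw}, $(X,t)$ is $\Lambda$-periodic, and its least period $G$ is the least period of each of these words. By hypothesis, $\xi$ is then a multiple of $2\pi/G$. It is nonzero by~\eqref{eq:return}, so $G\ge2\pi w/\Lambda$. This excludes the first case. In the second case $G$ divides $s'$, so $\|\xi s'\|=0$. This is a contradiction.
\end{proof}

\section{Main Result}\label{sec:main}

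\begin{theorem}\label{thm:main}
For any retention probability $p\ge n^{-o(1)}$, every circular string of $n$ bits can be reconstructed up to rotation, with probability at least $2/3$, from $\exp(n^{o(1)})$ traces.
\end{theorem}
\begin{proof}
Fix $h$. We claim that for all large $n$, any two strings $x,y$ that are not rotations of each other satisfy $\TV(x,y)>\exp(-n^{6/h})$. Suppose this fails for infinitely many $n$, and restrict to those $n$.

A statistic of level $h+1$ has spectrum in $|\xi|\lesssim1/(nQ)$. On a string of period $n$ it is therefore constant in $t$. By Lemma~\ref{lem:estimate}, $F(x,0)\approx F(y,0)$ for every such statistic. Put $X_j=x$ for $j\le0$ and $X_j=y$ for $j>0$, with all $t^k_j=0$. This is an $(h+1)$-chain at every small complexity. Proposition~\ref{prop:induction} gives $\V(0),\dots,\V(h)$, so Proposition~\ref{prop:rigid} applies. It shows that the periodic extensions of $x$ and $y$ share a word of length at least $2M_{h+1}>n$. So $y$ is a rotation of $x$, a contradiction.

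Let $\tau=\exp(-n^{6/h})$. For each pair of inequivalent strings, fix an event whose probabilities under their two trace distributions differ by more than $\tau$. By Hoeffding's inequality, $O(n/\tau^2)$ traces estimate the probabilities of all these at most $4^n$ events to within $\tau/3$, with probability at least $2/3$. Only rotations of the true string agree with every estimate to that accuracy. Since $h$ was arbitrary, $\exp(n^{o(1)})$ traces suffice.
\end{proof}

\section{Technical Ingredients}\label{sec:tools}

\begin{lemma}\label{lem:analytic}
Let $I$ be an interval.
\begin{enumerate}
\item[(a)] A slow sequence on $I$ that is negligible on a subinterval is negligible on $I$.
\item[(b)] Take a small number of slow sequences on $I$, all substantial at some common index. Then every subinterval contains a subinterval on which each of them is the exponential of a gentle sequence.
\item[(c)] An integer-valued slow sequence bounded by $n^{O(1)}$ is a polynomial of bounded degree. If it is $\lesssim w$ on $I$, then this polynomial is $\lesssim w$ on $D(I^+)$ for every interval $I^+\supseteq I$.
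\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose the analytic approximant $f^*$ is at most $e^{-A}$ on the subinterval $I'$. Interpolate it at $m=\min(|I'|/100,\,A/\log^2n)$ consecutive points of $I'$, and note that $m\ge n^{\delta-o(1)}$. Consider the disk of radius $|I|/4$ about the first point. There the interpolating polynomial is at most $e^{-A}n^{O(m)}$. By Hermite's contour formula, the remainder is at most $3^{-m}$ times a moderate quantity. So $f^*$ is negligible on this disk. The concentric disk of radius $1.4|I|$ lies in $D(I)$, so the three circles theorem makes $f^*$ negligible out to radius $|I|$.

(b) Let $P$ be the product of the approximants. It is moderate on $D(I)$ and substantial at a point of $I$. By Jensen's formula it has a small number of zeros $z_k$ within distance $1.8|I|$ of the center. Divide out their Blaschke product and apply Harnack's inequality. Within distance $|I|$ of the center, $|P(z)|$ is then at least a substantial multiple of $\prod_k\frac{|z-z_k|}{4|I|}$. Inside the given subinterval, choose a subinterval $I''$ such that $D(I'')$ lies in this region and has distance at least $1$ from every zero. This costs a small factor in length. On $D(I'')$ the function $P$ is substantial, and hence so is each factor. Each factor therefore has an analytic logarithm with small real part. Choose its imaginary part in $[-\pi,\pi]$ at the center. By the Borel--Carath\'eodory inequality, the logarithm is small on the disk of half the radius. Take the middle half of $I''$.

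(c) Let $d\ge10$ be small and exceed $\log\sup|f^*|$. By Cauchy's estimate, the $d$th differences of the sequence are at most $e^d(d/|I|)^d$ plus $2^d$ times a negligible quantity. They are integers, so they vanish, and the sequence is a polynomial of some degree $e<d$. Its $e$th difference with step $1$ is a nonzero integer, unless the sequence is zero. So for $e\ge1$ its $e$th difference with step $\lfloor|I|/2e\rfloor$ is at least $n^{\delta e/2}$ in absolute value. That difference is also at most $2^en^{O(1)}$, so $e=O(1/\delta)$. The last claim follows by Lagrange interpolation at $e+1$ equally spaced points of $I$, since $|I^+|/|I|$ is small.
\end{proof}

\begin{lemma}\label{lem:bohr}
Let $\cA$ be a set of integers in $[-n,n]$, and let $1\le K\le n$. Suppose the integer $m_0$ is not a sum of at most $K\log^2n$ elements of $\pm\cA$, where repetitions and the empty sum are allowed. Then some $\theta\in[-\pi,\pi]$ has $\|m_0\theta\|\ge\pi/3$ and $\|m\theta\|\lesssim K^{-1/2}$ for all $m\in\cA$.
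\end{lemma}
\begin{proof}
Let $\{a_1,\dots,a_r\}$ be a maximal subset of $\cA$ whose subset sums are distinct. Then $2^r\le2rn+1$, so $r=O(\log n)$. By maximality, each $m\in\cA$ is a combination of the $a_\nu$ with coefficients in $\{-1,0,1\}$.

Let $f(\theta)=\prod_\nu\cos^{2K}(a_\nu\theta/2)$. This is a nonnegative trigonometric polynomial of degree at most $rKn$ with $f(0)=1$, so its mean is at least $1/(2rKn+1)$. By hypothesis $m_0$ is not among its frequencies, so $\int f(\theta)\cos(m_0\theta)\,d\theta=0$. Hence at least a quarter of the integral of $f$ comes from the set where $\cos(m_0\theta)\le\frac12$. Some $\theta$ in that set has $f(\theta)\ge n^{-3}$. This forces $\|a_\nu\theta\|=O(\sqrt{(\log n)/K})$ for every $\nu$.
\end{proof}

The theorem of Fine and Wilf~\cite{FW} says that a word with periods $P,P'$ and length at least $P+P'$ has period $\gcd(P,P')$. We use these standard consequences.

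\begin{fact}\label{fact:fw}
Let $L\ge3P$, and consider words of length at least $L$.
\begin{enumerate}
\item[(a)] If every factor of length $L$ of a word has a period at most $P$, then so does the word. Its least period is the least period of every factor of length at least $L$, and it divides every period at most $P$ of such a factor.
\item[(b)] Two words of the same length that each have a period at most $P$, and that agree on $2P$ consecutive positions, are equal.
\end{enumerate}
\end{fact}

\end{document}
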